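\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\divisor}{\mathcal D}
\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bL}{\mathbb L}
\newcommand{\kk}{\mathbf k}
\newcommand{\bF}{\mathbf F}
\newcommand{\bOm}{\boldsymbol\Omega}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\umu}{{\underline\mu}}
\newcommand{\uga}{{\underline\gamma}}
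\newcommand{\ual}{{\underline\alpha}}
\newcommand{\Conn}{\mathcal{C}onn}
\newcommand{\Nil}{\mathcal{N}il}
\newcommand{\END}{\mathcal{E}nd}
\newcommand{\HOM}{\mathcal{H}om}
\DeclareMathOperator{\cMot}{\overline{Mot}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\slope}{sl}
\DeclareMathOperator{\Jac}{Jac}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Motivic classes of resonant irregular connections]{Motivic classes of resonant irregular Higgs bundles and irregular connections on a curve}
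\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a smooth projective curve in characteristic zero and an effective divisor on it. Fedorov, Soibelman, and Soibelman computed the motivic classes of the stacks of irregular parabolic connections and Higgs bundles, assuming that at each irregular point the flag is full and the normal form is non-resonant. We remove both assumptions and give a finite formula for the class of the semistable locus for all flag types, all normal forms, and all parabolic weights. This covers the resonant stacks, along which the formal type of the singularity is not constant. The formula involves higher level analogues of modified Macdonald polynomials, whose coefficients are classes of explicit varieties of matrices. We prove that such classes cannot be eliminated: in rank six the answer contains the cohomology of a genus four curve that moves with the normal form. We also show that, in positive genus, the stack of all connections has finite motivic volume exactly in the non-resonant case.
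\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Throughout the paper, $X$ is a smooth projective geometrically connected curve of genus $g$ over a field $\kk$ of characteristic zero, and $\divisor=\sum_{x\in D}n_xx$ is a non-zero effective divisor with support $D\subset X(\kk)$. In~\cite{FSS3}, Fedorov, Soibelman, and Soibelman study the stacks $\Conn_{\gamma,d}(\epsilon,X,\divisor,\zeta)$ of parabolic $\epsilon$-connections with flags of type $\gamma$ and normal form $\zeta$, and they ask for their motivic classes~\cite[Problem~1.7.2]{FSS3}. Their main theorems~\cite[Thm.~1.12.1 and~1.13.1]{FSS3} give the answer when, at each point with $n_x\ge2$, the flags are full and $\zeta$ is non-resonant. Here we treat all $\gamma$ and $\zeta$.

A rank two example shows what changes under resonance. Let $t$ be a coordinate at $x$, and let $n_x=2$ and $\zeta=0$. For \emph{every} $s\in\kk$, the $\epsilon$-connection
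\[
\epsilon d+\begin{pmatrix}st^{-1}&t^{-2}\\0&-st^{-1}\end{pmatrix}dt
\]
has normal form $\zeta$ with respect to the line spanned by $(1,-st)$. So a resonant $\zeta$ does not fix the formal type, and the problem is different from that of counting connections with prescribed formal singularities. Moreover, if $s\ne0$, the line meets the invariant subbundle in a module that is not free. Hence Harder--Narasimhan filtrations lead outside the category, and the usual recursion is unavailable.

\subsection{Parabolic $\epsilon$-connections}
Put $R_x:=\cO_X/\cO_X(-n_xx)$, $\omega_x:=\Omega_X(n_xx)/\Omega_X$, $R:=\prod_xR_x$, and $\omega:=\prod_x\omega_x$. A \emph{normal form} is a collection $\zeta=(\zeta_{x,j})$, where $x\in D$, $j>0$, and $\zeta_{x,j}\in\omega_x$.

A \emph{parabolic structure} $P$ on a free $R$-module $W$ of rank $r$ consists of finite filtrations $W_x=P_{x,0}\supset P_{x,1}\supset\ldots\supset0$ by free submodules. Its \emph{class} is $\gamma=(r,r_{\bullet,\bullet})$, where $r_{x,j}:=\rk(P_{x,j-1}/P_{x,j})$. The classes form a monoid $\Gamma$. An element $A\in\End(W)\otimes\omega$ is \emph{compatible} with $P$ if
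\[
(A-\zeta_{x,j})P_{x,j-1}\subset P_{x,j}\otimes\omega_x\quad\text{for all $x$ and $j$}.
\]

Let $\epsilon\in\kk$. By an \emph{$\epsilon$-connection} on a vector bundle $E$ we always mean an additive map $\nabla\colon E\to E\otimes\Omega_X(\divisor)$ with $\nabla(fs)=f\nabla s+\epsilon s\otimes df$. It has a polar part $\nabla|_\divisor\in\End(E|_\divisor)\otimes\omega$. The stack $\Conn_{\gamma,d}(\epsilon,X,\divisor,\zeta)$, abbreviated to $\Conn_{\gamma,d}$, classifies triples $(E,P,\nabla)$, where $\deg E=d$, $P$ is a parabolic structure of class $\gamma$ on $E|_\divisor$, and $\nabla|_\divisor$ is compatible with $P$. For $\epsilon=0$ these are Higgs bundles. Set
\[
\gamma\star\zeta:=\sum_{x,j}r_{x,j}\res\zeta_{x,j},\qquad f_x(\gamma):=n_x\sum_{i<j}r_{x,i}r_{x,j},\qquad\beta(\gamma):=(g-1)r^2+\sum_xf_x(\gamma).
\]

The class $\gamma$ is \emph{full} at $x$ if all $r_{x,j}\le1$. We call $\zeta$ \emph{resonant for $\gamma$ at $x$} if $n_x\ge2$ and there are $i\ne j$ with $r_{x,i}r_{x,j}\ne0$ such that $\zeta_{x,i}-\zeta_{x,j}$ has a pole of order less than $n_x$. We call it \emph{resonant for $\gamma$} if this happens at some $x$.

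\subsection{Semistability}\label{sect:IntroStab}
Let $W'\subset W''$ be free submodules of $W$. Then $P$ induces filtrations on $W''/W'$, whose terms need not be free. To any such filtrations we attach a \emph{fractional class} $(r,r_{\bullet,\bullet})$, where $n_xr_{x,j}$ is the length of the $j$-th quotient at $x$. The fractional classes form a monoid $\tilde\Gamma\supset\Gamma$, and they are additive along filtrations of $W$.

\emph{Parabolic weights} are real numbers $\sigma_{x,1}\le\sigma_{x,2}\le\ldots$ with $\sigma_{x,j}\le\sigma_{x,1}+n_x$. The \emph{slope} of $(\gamma,d)\in(\tilde\Gamma-0)\times\Z$ is
\[
\slope(\gamma,d):=\frac1r\Bigl(d+\sum_{x,j}r_{x,j}\sigma_{x,j}\Bigr).
\]
Subbundles are always assumed to be saturated. A triple $(E,P,\nabla)$ is \emph{$\sigma$-semistable} if no $\nabla$-invariant subbundle, taken with its fractional class, has larger slope. We obtain an open substack $\Conn^{\sigma-ss}_{\gamma,d}$. Up to rescaling the weights, this is the definition of Inaba and Saito~\cite[Sect.~2]{IS}. It agrees with that of~\cite{FSS3} whenever the latter applies.

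\subsection{Counting Higgs bundles and connections: earlier work}
Schiffmann~\cite{Sch} and Mozgovoy and Schiffmann~\cite{MS} counted semistable Higgs bundles over finite fields by reducing the problem to bundles with nilpotent endomorphisms. Chaudouard~\cite{Ch} and Chaudouard and Laumon~\cite{CL} had studied a similar reduction via the trace formula. Mellit~\cite{Me} proved that a level one parabolic structure multiplies the count of nilpotent endomorphisms by a modified Macdonald polynomial. The motivic versions of these counts, which also cover connections, are in~\cite{FSS1,FSS2}.

For irregular singularities there are the conjectural formulas of~\cite{HMW,DDP} and the theorems of~\cite{FSS3}; all of these concern non-resonant normal forms. For full flags, Inaba and Saito~\cite{IS} constructed the moduli spaces of stable connections for arbitrary $\zeta$ and proved that they are smooth and symplectic. They also observed that a special $\zeta$ fails to determine the formal type. We are not aware of earlier computations of motivic classes, or of point counts, for these resonant spaces in arbitrary rank.

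\subsection{Motivic classes and the global factors}
We work in the dimensional completion $\cMot(\kk)$ of the Grothendieck ring of stacks with affine stabilizers, and we put $\bL:=[\A^1]$. Kapranov's zeta function extends to a homomorphism $a\mapsto\mathsf Z_a(s)$ from $\cMot(\kk)$ to $1+s\cMot(\kk)[[s]]$. For a series $\sum a_mm$ in monomials $m\ne1$, put $\Exp(\sum a_mm):=\prod\mathsf Z_{a_m}(m)$, and let $\Log$ be the inverse map; see~\cite[Sect.~1.3.1]{FSS1}.

A vector bundle is \emph{nonpositive} if all its subbundles have degree $\le0$. Let $\Nil_{\mu,d}$ classify nonpositive bundles of degree $d$ with a nilpotent endomorphism whose Jordan blocks at the generic point have sizes $\mu_1\ge\mu_2\ge\ldots$. By~\cite[Thm.~1.4.1]{FSS1}, in the form given in~\cite[Thm.~4.19]{FSS2}, we have
\begin{equation}\label{eq:Xi}
\Xi_\mu(z):=\sum_{d\le0}[\Nil_{\mu,d}]z^{-d}=\bL^{(g-1)\sum_j(\mu'_j)^2}J^{mot}_\mu(z)H^{mot}_\mu(z).
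\end{equation}
Here $\mu'$ is the conjugate partition, and $J^{mot}_\mu$, $H^{mot}_\mu$ are Schiffmann's rational functions, which are written explicitly in terms of the zeta function of $X$ in~\cite[Sect.~1.3.2]{FSS1}.

\subsection{The local factors}\label{sect:IntroLocal}
Let $\umu=(\mu^1,\ldots,\mu^k)$ be a sequence of non-empty partitions. Write $a(\Box)$ and $l(\Box)$ for the arm and the leg of a box. We order the boxes of $\umu$ first by the index of the partition, then by the column, then by decreasing arm, and finally by increasing leg. A box is \emph{inner} if $a(\Box)>0$; its right neighbor is then denoted by $\Box^+$. For an inner box of $\mu^i$, put
\[
y_\Box:=z_i^{a(\Box)}\bL^{-l(\Box)-1}.
\]

Fix $x\in D$. Let $W$ be the free $R_x$-module on the boxes, and let $W_i$ be the span of the boxes of $\mu^1,\ldots,\mu^i$. Call a matrix $A=(A_{cb})\in\End(W)\otimes\omega_x$ \emph{$\umu$-Hessenberg} if it preserves all $W_i$ and if $A_{\Box^+,b}=0$ whenever $\Box$ is inner and $b<\Box$.

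Let $\uga=(\gamma_1,\ldots,\gamma_k)$ be fractional classes with $\rk\gamma_i=|\mu^i|$ and $\gamma:=\sum\gamma_i\in\Gamma$. Given integers $0\le\kappa_\Box\le n_x$ indexed by the inner boxes, let $Y^x_{\umu,\uga,\kappa}$ be the variety of pairs $(P,A)$ such that
\begin{itemize}
\item $P$ is a flag of free submodules of $W$ inducing on $W_i/W_{i-1}$ the $x$-component of $\gamma_i$;
\item $A$ is $\umu$-Hessenberg and compatible with $P$;
\item the entry $A_{\Box^+,\Box}$ has a pole of order exactly $\kappa_\Box$ for each inner box.
\end{itemize}

\begin{definition}\label{def:V}
The \emph{local factor} is the following polynomial in $z_1,\ldots,z_k$:
\[
V^x_{\umu,\uga}:=\bL^{-f_x(\gamma)}\sum_\kappa[Y^x_{\umu,\uga,\kappa}]\prod_{\Box\colon\kappa_\Box>0}y_\Box^{\kappa_\Box-1}\,\frac{\bL y_\Box-1}{\bL-1}.
\]
\end{definition}

It depends on $n_x$ and $\zeta_{x,\bullet}$, but not on the curve, on $\epsilon$, or on $\sigma$. For $n_x=k=1$ it is a coefficient of the modified Macdonald polynomial (Section~\ref{sect:Compare}).

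\subsection{The motivic generating function}
Put $\Lambda:=(\tilde\Gamma-0)\times\Z_{\le0}$. A \emph{word} is a sequence $\ual=(\alpha_1,\ldots,\alpha_k)$ with $k\ge1$ and $\alpha_i=(\gamma_i,d_i)\in\Lambda$. Let $\Omega_\ual$ be the coefficient at $\prod_iz_i^{-d_i}$ in
\[
\sum_{\umu\colon|\mu^i|=\rk\gamma_i}\ \prod_{i=1}^k\Xi_{\mu^i}(z_i)\prod_{x\in D}V^x_{\umu,\uga}
\]
if $\sum\gamma_i\in\Gamma$, and zero otherwise. Take commuting symbols $u_i^\alpha$, where $i>0$ and $\alpha\in\Lambda$, with $u_i^\alpha u_i^{\alpha'}=u_i^{\alpha+\alpha'}$. Define
\[
M_\ual:=\sum_{i_1<\ldots<i_k}u_{i_1}^{\alpha_1}\cdots u_{i_k}^{\alpha_k},\qquad\bOm:=1+\sum_\ual\Omega_\ual M_\ual,\qquad\Log\bOm=:\sum_\ual B_\ual M_\ual.
\]
(The logarithm has this shape by~\eqref{eq:ExpM}.)

Set $e:=2g-2+\deg\divisor$ and $\tau_r:=\sum_x\sigma_{x,1}-(r-1)\max(e,0)$. For $\gamma\in\Gamma$ of rank $r>0$ and $d$ such that $\slope(\gamma,d)\le\tau_r$, put
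\begin{equation}\label{eq:HH}
\HH_{\gamma,d}:=\sum_\ual(-1)^{k-1}B_\ual.
\end{equation}
The sum is over the words with $\alpha_1+\ldots+\alpha_k=(\gamma,d)$ and $\slope(\alpha_1+\ldots+\alpha_i)>\slope(\gamma,d)$ for $0<i<k$. It is finite.

\subsection{Formulas for motivic classes}
Our main result has no hypothesis on $\epsilon$, $\gamma'$, $\zeta$, or $\sigma$.

\begin{theorem}\label{th:Main}
(i) The classes $\HH_{\gamma,d}$ do not depend on the residues of $\zeta$, and $\HH_{\gamma,d}=\HH_{\gamma,d-\rk\gamma}$. We extend them to all $d\in\Z$ by this periodicity.

(ii) For every non-zero $\gamma'\in\Gamma$ and every $d'\in\Z$, the stack $\Conn^{\sigma-ss}_{\gamma',d'}(\epsilon,X,\divisor,\zeta)$ is of finite type. Its class in $\cMot(\kk)$ is the coefficient at $w^{\gamma'}$ in
\[
\bL^{\beta(\gamma')}\Exp\Biggl(\bL\sum_{\substack{\epsilon d+\gamma\star\zeta=0\\ \slope(\gamma,d)=\slope(\gamma',d')}}\HH_{\gamma,d}\,w^\gamma\Biggr).
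\]
\end{theorem}

For generic weights the class is just $\bL^{\beta(\gamma')+1}\HH_{\gamma',d'}$, provided that $\epsilon d'+\gamma'\star\zeta=0$. Next we drop the stability condition. For $N\in\Z$, let $\Conn^{\le N}_{\gamma,d}$ be the open substack where all subbundles $F\subset E$ satisfy $\deg F\le N\rk F$.

\begin{theorem}\label{th:Conn}
Assume that $\epsilon\ne0$ and $\epsilon d'+\gamma'\star\zeta=0$.

(i) The class of $\Conn^{\le N}_{\gamma',d'}$ is the coefficient at $w^{\gamma'}$ in
\[
\bL^{\beta(\gamma')}\Exp\Biggl(\bL\sum_{\substack{\epsilon d+\gamma\star\zeta=0\\ d\le N\rk\gamma}}B_{(\gamma,d-N\rk\gamma)}\,w^\gamma\Biggr).
\]

(ii) If $\zeta$ is not resonant for $\gamma'$, then $\Conn_{\gamma',d'}$ is of finite type, and its class is the coefficient at $w^{\gamma'}$ in $\bL^{\beta(\gamma')}\Exp\bigl(\bL\sum_{\epsilon d+\gamma\star\zeta=0}\HH_{\gamma,d}w^\gamma\bigr)$.

(iii) If $\zeta$ is resonant for $\gamma'$ and $g\ge1$, then $\Conn_{\gamma',d'}$ is of infinite type, and the classes in~(i) diverge as $N\to\infty$.
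\end{theorem}

In Section~\ref{sect:Compare} we explain how the formulas of~\cite{FSS3} are recovered from these theorems.

\subsection{Non-existence of a closed formula}
The formulas of~\cite{FSS3} are built from $\bL$ and $[X]$ by ring operations and symmetric powers. Ours also contain the classes $[Y^x_{\umu,\uga,\kappa}]$, and we evaluate the local factors in closed form only in rank two and in the range of~\cite{FSS3}. One would like a formula of the former kind for all $\zeta$. There is none.

\begin{theorem}\label{th:Hodge}
Let $\kk=\C$, let $X$ be any curve, and let $\divisor=4x+x'+x''$. Let $\gamma$ be the rank six class with $r_{p,j}=1$ for $p\in D$ and $j\le6$. Take $\sigma=0$ and $d$ prime to $6$. Fix $\epsilon$ and the residues of $\zeta$ so that $\epsilon d+\gamma\star\zeta=0$. For $c\in\C^6$, let $\zeta_{x,j}$ be $c_jt^{-2}dt$ plus the residue term, and put
\[
C_c:=\Bigl\{\lambda\in\P^5\colon\sum\lambda_j=\sum\lambda_j^2=\sum\lambda_j^3=\sum c_j\lambda_j=0\Bigr\}.
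\]
For all $c$ outside a set of Lebesgue measure zero, the following statements hold.

(i) The curve $C_c$ is smooth of genus four, the Hodge structure $H^1(C_c,\Q)$ is simple, and one of its Tate twists has non-zero multiplicity in the Hodge realization of $[\Conn^{\sigma-ss}_{\gamma,d}]$.

(ii) The class $[\Conn^{\sigma-ss}_{\gamma,d}]$ lies outside the smallest closed subring of $\cMot(\C)$ that contains $\bL^{\pm1}$ and $[X]$ and is stable under symmetric powers.
\end{theorem}

In particular, even for $X=\P^1$ the class need not be a rational function of $\bL$.

\subsection{Overview of the argument}
Section~\ref{sect:Local} rewrites the local factors as averages over nilpotent matrices. Section~\ref{sect:Nil} extends Mellit's factorization to arbitrary conditions along a non-reduced divisor, by a direct argument with Hermite normal forms. For untwisted endomorphisms this confirms the expectation stated in~\cite[Sect.~1.19]{FSS3}.

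To handle non-free flags, in Section~\ref{sect:Filtered} we consider sequences of connections that are glued into an extension only along $\divisor$. They play the role of the constant terms in Arthur's truncation, as used in~\cite{Ch}. We compute their classes by the method of~\cite{MS,FSS1,FSS3}. A vanishing lemma in Section~\ref{sect:Stab} relates them to semistable objects, and Section~\ref{sect:Proofs} inverts this relation. Theorem~\ref{th:Hodge} is proved in Section~\ref{sect:Hodge}.

\subsection{Notation and conventions}
Stacks are locally of finite type and have affine stabilizers, and constructible subsets are treated as disjoint unions of strata. The letter $t$ denotes a coordinate at the point under consideration. We write $\chi(E,F):=\chi(\HOM(E,F))$.

We use the following principle without comment: a motivic function on a stack of finite type vanishes if its pullback to every field-valued point vanishes (\cite[Prop.~2.6.1]{FSS1}, cf.~\cite[Prop.~4.1.1]{FSS3}). Thus classes can be computed fiber by fiber, and a canonical filtration can be added to the data of a moduli problem without changing its class. When we fix a point, we omit its field of definition from the notation.

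\section{Local factors}\label{sect:Local}
In this section we fix $x\in D$ and write $n=n_x$. We give a second description of the local factors and evaluate them in two cases.

\subsection{Two lemmas on motivic classes}
For a function $\phi$ on $Y$, put $[Y]_\phi:=[\phi^{-1}(0)]-[\phi^{-1}(1)]$. This vanishes if $Y$ is an affine space and $\phi$ is a non-constant affine function.

\begin{lemma}\label{lm:Twist}
If $\phi'$ has weight one for some $\mathbb G_m$-action on $Y'$, then
\[
[Y\times Y']_{\phi+\phi'}=[Y]_\phi[Y']_{\phi'},\qquad(\bL-1)[Y']_{\phi'}=\bL[\phi'^{-1}(0)]-[Y'].
\]
\end{lemma}
\begin{proof}
All fibers of $\phi'$ over non-zero points are isomorphic to $\phi'^{-1}(1)$. This gives the second formula. It also gives $[(\phi+\phi')^{-1}(s)]=[Y][\phi'^{-1}(1)]+[\phi^{-1}(s)][Y']_{\phi'}$, which implies the first.
\end{proof}

\begin{lemma}\label{lm:Torsor}
Let $\cK=(\cK^0\to\cK^1)$ be a complex of vector bundles on $X$ whose differential has order at most one, and let $\mathcal T$ be a $\cK^1$-torsor. If $H^2(X,\cK)=0$, then the stack of global sections of the quotient stack $\mathcal T/\cK^0$ has class $\bL^{\chi(\cK^1)-\chi(\cK^0)}$.
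\end{lemma}
\begin{proof}
The map $H^1(\cK^0)\to H^1(\cK^1)$ is surjective, so a section exists. It identifies the stack with the quotient of $H^1(X,\cK)$ by the trivial action of $H^0(X,\cK)$.
\end{proof}

\subsection{Fourier transform}
The pairing $\langle A,\Psi\rangle:=\res\tr(A\Psi)$ between $\End(W)\otimes\omega_x$ and $\End(W)$ is perfect. For a flag $P$, let $\fp\subset\End(W)$ be its stabilizer, and put
\[
\phi_\zeta(\Psi):=\sum_j\res(\zeta_{x,j}\tr\gr_j\Psi),\qquad\Psi\in\fp,
\]
where $\gr_j\Psi$ acts on $P_{j-1}/P_j$. Then $A$ is compatible with $P$ if and only if $\langle A,\cdot\rangle$ restricts to $\phi_\zeta$ on $\fp$. Such $A$ form an affine space of dimension $f_x(\gamma)$. For $R$-modules we use the same notation, summing over $x$.

Let $W$ be as in Section~\ref{sect:IntroLocal}. Let $\fn^x_\umu$ be the space of $\Psi\in\End(W)$ that preserve all $W_i$ and act on $W_i/W_{i-1}$ as follows: the boxes of the first column go to zero, and each $\Box^+$ goes into the span of the boxes $b\le\Box$. These matrices are strictly upper triangular. We call the entries $\Psi_{\Box,\Box^+}$ the \emph{corners}.

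For $v=(v_\Box)$ with $0\le v_\Box\le n$, let $\fn^x_{\umu,v}$ be the subset where the corners have valuations $v_\Box$, the valuation of $0$ being $n$. Its class is invertible. Put
\[
\pi_s(y):=\begin{cases}y^s(1-y)&\text{if }s<n,\\ y^n&\text{if }s=n,\end{cases}\qquad\pi_v:=\prod_\Box\pi_{v_\Box}(y_\Box).
\]
Finally, let $T^x_\uga$ be the variety of pairs $(P,\Psi)$, where $P$ induces the classes $\uga$ at $x$, and $\Psi\in\fp$ preserves all $W_i$.

\begin{proposition}\label{pr:Fourier}
We have
\[
V^x_{\umu,\uga}=\sum_v\pi_v\,\frac{\bigl[T^x_\uga|_{\fn^x_{\umu,v}}\bigr]_{\phi_\zeta}}{[\fn^x_{\umu,v}]}.
\]
In particular, $V^x_{\umu,\uga}$ does not depend on the residues of $\zeta$.
\end{proposition}
\begin{proof}
Consider the triples $(P,A,\Psi)$, where $P$ induces $\uga$, $A$ is compatible with $P$, and $\Psi\in\fn^x_{\umu,v}$. We compute their class twisted by $\langle A,\Psi\rangle$ in two ways. For fixed $(P,\Psi)$, the function equals $\phi_\zeta(\Psi)$ if $\Psi\in\fp$, and it is non-constant otherwise. So the twisted class is $\bL^{f_x(\gamma)}$ times the numerator above.

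Now fix $(P,A)$. By Lemma~\ref{lm:Twist}, the twisted class of the fiber, divided by $[\fn^x_{\umu,v}]$, is a product over the entries of $\Psi$. Together, the entries other than corners give $1$ if $A$ is $\umu$-Hessenberg, and $0$ otherwise. Suppose that $A_{\Box^+,\Box}$ has a pole of order $\kappa$. Then it pairs trivially with $t^sR_x$ exactly when $s\ge\kappa$. Hence the corner at $\Box$ gives $1$ if $v_\Box\ge\kappa$, gives $-1/(\bL-1)$ if $v_\Box=\kappa-1$, and gives $0$ otherwise. The sum over $v_\Box$ with the weights $\pi_{v_\Box}(y)$ is $1$ for $\kappa=0$. For $\kappa>0$ it is
\[
y^\kappa-\frac{y^{\kappa-1}(1-y)}{\bL-1}=y^{\kappa-1}\frac{\bL y-1}{\bL-1}.
\]
This proves the formula. The last claim holds because $\tr\gr_j\Psi\in tR_x$ for nilpotent $\Psi$.
\end{proof}

\subsection{The non-resonant case}
For a partition $\mu$, put $n(\mu):=\sum_\Box l(\Box)$.

\begin{proposition}\label{pr:NonRes}
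Assume that $\zeta$ is not resonant for $\gamma=\sum\gamma_i$ at $x$.

(i) If all $\gamma_i$ are integral at $x$, then $V^x_{\umu,\uga}=\prod_iV^x_{\mu^i,\gamma_i}(z_i)$. Otherwise $V^x_{\umu,\uga}=0$.

(ii) If $\gamma$ is also full at $x$, then $V^x_{\mu,\gamma}$ is $(\bL^{n(\mu)}z^{n(\mu')})^{n-1}$ times the local factor for $n=1$.
\end{proposition}
\begin{proof}
(i) Let $A$ preserve $W_\bullet$ and be compatible with $P$. We claim that $P$ and $W_\bullet$ have a common adapted basis. This is clear for $n=1$. For $n\ge2$, trivialize $\omega_x$. Then $A$ is annihilated by a product of linear polynomials whose roots $\zeta_{x,j}$ differ by units. So $W$ is the direct sum of the eigenmodules of $A$, and the projectors are polynomials in $A$. Each $W_i$ splits accordingly, and each $P_j$ is a sum of eigenmodules. The claim follows, and so does the integrality of the $\gamma_i$.

Now fix the pairs induced by $(P,A)$ on all $W_i/W_{i-1}$. Let $\fu$ be the space of endomorphisms taking each $W_i$ to $W_{i-1}$. The group $1+\fu$ is transitive on the possible $P$. For each $P$, the possible $A$ form a torsor under $(\fu\otimes\omega_x)\cap\fp^\perp$. Thus the fiber has class $\bL^m$, where
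\[
m=n\sum_{i<i'}\sum_{j\ne j'}r_{x,j}(\gamma_i)r_{x,j'}(\gamma_{i'})=f_x(\gamma)-\sum_if_x(\gamma_i).
\]

(ii) Let $n\ge2$. The pairs $(P,A)$ with $A$ compatible with $P$ are the $R_x$-points of a regular semisimple conjugacy class $O$. The conditions and the weights in Definition~\ref{def:V} involve only the strictly lower triangular part of $A$. No non-zero strictly upper triangular matrix commutes with a regular semisimple one. Hence the projection from $O$ to the strictly lower triangular matrices is smooth of relative dimension $\binom r2$. So the matrices $A$ with given reduction modulo $t$ and given lower triangular part have class $\bL^{(n-1)\binom r2}$. This cancels the change in $f_x(\gamma)$.

It remains to sum over the lower triangular entries with a given reduction. An unconstrained entry gives $\bL^{n-1}$. The entry $A_{\Box^+,\Box}$ gives $(\bL y_\Box)^{n-1}$ times its weight for $n=1$. This is immediate if its reduction is non-zero, and otherwise it is the identity $1+\sum_{\kappa=1}^{n-1}(\bL y)^{\kappa-1}(\bL y-1)=(\bL y)^{n-1}$. The number of unconstrained entries is
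\[
\binom{\mu'_1}2+\sum_j\mu'_{j+1}(\mu'_j-1)=n(\mu)+\sum_{\Box\text{ inner}}l(\Box).
\]
Since $\bL y_\Box=z^{a(\Box)}\bL^{-l(\Box)}$, the product of all these factors is as claimed.
\end{proof}

\subsection{Rank two}\label{sect:RankTwo}
Let $r=2$ and $r_{x,1}=r_{x,2}=1$, and let $\nu\le n$ be the order of the pole of $\zeta_{x,1}-\zeta_{x,2}$. For $0\le m\le n$, put $\bar m:=\min(m,n-m)$. Put $\rho_0:=1$ and $\rho_s:=\bL^s-\bL^{s-1}$ for $s>0$. Then
\[
V^x_{(1,1)}=\bL^{n-1}(\bL+1),\qquad V^x_{(2)}=\sum_{m\colon\bar m\le n-\nu}\rho_{\bar m}z^{\max(0,n-2m)}+\bL^{n-\nu}\bigl(z^{\max(0,2\nu-n-1)}-1\bigr).
\]
For $\umu=((1),(1))$ and $r_{x,2}(\gamma_1)=m/n$, the local factor is $\rho_{\bar m}$ if $\bar m\le n-\nu$, and it is zero otherwise.

To see this, apply Proposition~\ref{pr:Fourier} to $\Psi=\left(\begin{smallmatrix}0&b\\0&0\end{smallmatrix}\right)$. A line spanned by $(s,1)$ has $m=0$ and is invariant only if $b=0$. A line spanned by $(1,s)$, with $s$ of valuation $m>0$, is invariant if and only if $bs^2=0$, and then $\phi_\zeta(\Psi)=\res((\zeta_{x,2}-\zeta_{x,1})bs)$. Summing over the valuation of $b$ as in the proof of the proposition gives the formulas.

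\section{Vector bundles with nilpotent endomorphisms}\label{sect:Nil}
In this section we determine how the restrictions to $\divisor$ of nilpotent endomorphisms are distributed.

\subsection{The factorization formula}
Let $\umu=(\mu^1,\ldots,\mu^k)$, let $G:=\prod_i\GL_{|\mu^i|}(R)$, and let $\fg$ be its Lie algebra. For $v=(v_x)_{x\in D}$, put $\mathfrak m_v:=\prod_{x,i}\fn^x_{\mu^i,v_x}\subset\fg$ and $\pi_v:=\prod_x\pi_{v_x}$. For a morphism $T\to\fg$ and a subvariety $Y\subset\fg$ with invertible class, put $\Av_Y(T):=[T|_Y]/[Y]$.

\begin{theorem}\label{th:Factor}
For every $G$-equivariant morphism of varieties $T\to\fg$, we have
\[
\sum_{d_1,\ldots,d_k}\Bigl[\Bigl(\prod_i\Nil_{\mu^i,d_i}\Bigr)\times_{\fg/G}T/G\Bigr]\prod_iz_i^{-d_i}=\prod_i\Xi_{\mu^i}(z_i)\sum_v\pi_v\Av_{\mathfrak m_v}(T).
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{th:Factor}}
We write the proof for $k=1$. In general, the same constructions are made for each of the $k$ bundles independently. Put $m_j:=\mu'_j$.

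\emph{Step 1: extensions.} For $(E,\Psi)$ of type $\mu$, the bundle $G_j:=\Ker\Psi^j/\Ker\Psi^{j-1}$ has rank $m_j$, and $\Psi$ induces injections of sheaves $\psi_j\colon G_{j+1}\to G_j$. We call this the \emph{chain} of $(E,\Psi)$. The bundle $E$ is nonpositive if and only if $G_1$ is.

Fix a chain and bases of the modules $G_j|_\divisor$. Let $\fu(\psi)\subset\fg$ be the affine space of strictly block upper triangular matrices whose superdiagonal blocks are $\psi_j|_\divisor$. We claim that the fiber over this chain of the stack in the theorem has class
\begin{equation}\label{eq:ChainWeight}
\bL^{-\sum_j\chi(G_{j+1},G_j)}\Av_{\fu(\psi)}(T).
\end{equation}
The splittings of the kernel filtration along $\divisor$ form a torsor under a unipotent group of dimension $\dim\fu(\psi)+\deg\divisor\sum m_jm_{j+1}$. So it suffices to prove the following for each $\Psi_0\in\fu(\psi)$: the pairs $(E,\Psi)$ with the given chain, together with a splitting along $\divisor$ in which $\Psi|_\divisor=\Psi_0$, form a stack of class $\bL^{-\sum\chi(G_{j+1},G_j(-\divisor))}$.

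We use induction on the length of the chain. Fix $\bar E=E/G_1$ with its endomorphism $\bar\Psi$ and its splitting. Locally, extend the splitting along $\divisor$ to a decomposition $E=G_1\oplus\bar E$. Then $\Psi$ is given by a map $b\colon\bar E\to G_1$ with prescribed restrictions to $G_2$ and to $\divisor$. Such maps form a torsor under $\cK^1:=\HOM(\bar E/G_2,G_1(-\divisor))$. Changing the decomposition by $h\in\cK^0:=\HOM(\bar E,G_1(-\divisor))$ changes $b$ by $h\bar\Psi$. Since $\bar\Psi\colon\bar E/G_2\to\bar E$ is injective, $\cK^0\to\cK^1$ has torsion cokernel, so $H^2(X,\cK)=0$. By Lemma~\ref{lm:Torsor}, the choices of $(E,\Psi)$ have class $\bL^{-\chi(G_2,G_1(-\divisor))}$. This proves~\eqref{eq:ChainWeight}.

\emph{Step 2: Hermite normal forms.} View each $G_j$ as a subsheaf of $G_1$, and let $\tilde G_j$ be its saturation at the points of $D$. We fix the chain $\tilde G_\bullet$ and enumerate the chains with this saturation. This is done at each $x\in D$ separately.

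Choose a basis of the completion of $G_1$ at $x$ whose first $m_j$ vectors span $\tilde G_j$ for all $j$. Inductively, $G_{j+1}$ is a lattice in the span of the first $m_{j+1}$ basis vectors of $G_j$. It has a unique basis given by the columns of an upper triangular matrix $h_j$ of size $m_{j+1}$ such that the $p$-th diagonal entry is a power $t^{v_{j,p}}$ and the other entries of the $p$-th row are polynomials of degree less than $v_{j,p}$. So the chains with given $v=(v_{j,p})$ form a cell of dimension $\sum(m_{j+1}-p)v_{j,p}$. The colength of $G_i$ in $\tilde G_i$ at $x$ is $\sum_{j<i}\sum_{p\le m_i}v_{j,p}$.

Lowering $\deg G_i$ by one, for $i\ge2$, multiplies $z^{-\deg E}\bL^{-\sum\chi(G_{j+1},G_j)}$ by $z\bL^{m_{i+1}-m_{i-1}}$. Put $s:=\mu_p$. Raising $v_{j,p}$ by one lowers $\deg G_i$ by one for $j<i\le s$. Including the dimension of the cell, it therefore multiplies the weight by
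\[
z^{s-j}\bL^{m_{s+1}+m_s-m_j-p}.
\]
This is $y_\Box$, where $\Box$ is the $p$-th box of the $j$-th column in our order. Indeed, that box lies in the row with index $m_{s+1}+m_s+1-p$, which has length $s$. We write $v_\Box:=v_{j,p}$.

\emph{Step 3: averaging over bases.} At each stage of Step~2, use instead the basis given by $h_jg_j$. Here $g_j$ runs over the invertible upper triangular matrices whose entries are polynomials of degree less than $n_x$. This changes neither $v$ nor, by equivariance, the class~\eqref{eq:ChainWeight}.

The map $(h_j,g_j)\mapsto h_jg_j\bmod t^{n_x}$ is onto the set of upper triangular matrices with diagonal valuations $\min(v_{j,p},n_x)$, and its fibers have a constant invertible class. To see this, solve for the rows of $h_j$ and $g_j$ from the bottom up. In the $p$-th row, the solutions of the diagonal equation form $\A^{v_{j,p}}$ if $v_{j,p}<n_x$, and they form $R_x^\times$ otherwise. The remaining equations are given by the linear map $(g',h')\mapsto t^{v_{j,p}}g'+h'g''$, where $g''$ is the invertible block of $g_j$ that has already been chosen. This map is surjective.

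As the matrices $h_jg_j$ vary, the spaces $\fu(\psi)$ partition $\mathfrak m_{\bar v}$, where $\bar v_{x,\Box}:=\min(v_{x,\Box},n_x)$. So the average of $\Av_{\fu(\psi)}(T)$ over the cell is $\Av_{\mathfrak m_{\bar v}}(T)$.

\emph{Step 4.} We have shown that the left hand side of the theorem equals
\[
\tilde\Xi(z)\sum_{v_{x,\Box}\ge0}\ \prod_{x,\Box}y_\Box^{v_{x,\Box}}\Av_{\mathfrak m_{\bar v}}(T),
\]
where $\tilde\Xi$ is the weighted series of the saturated chains and does not depend on $T$. Taking $T=\fg$ gives $\tilde\Xi=\Xi_\mu\prod_{x,\Box}(1-y_\Box)$. The theorem follows.\qed

For $\mu=(r)$, a chain is a line bundle together with $r-1$ effective divisors. So~\eqref{eq:ChainWeight} gives
\begin{equation}\label{eq:XiRow}
\Xi_{(r)}(z)=\frac{[\Jac X]}{\bL-1}\cdot\frac{\bL^{(g-1)(r-1)}}{1-z^r}\prod_{j=1}^{r-1}\mathsf Z_{[X]}(z^j\bL^{-1}).
\end{equation}

\section{Motivic classes of stacks of locally filtered \texorpdfstring{$\epsilon$}{epsilon}-connections}\label{sect:Filtered}
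We now introduce the objects that are counted by $\bOm$. The main result of the section is Proposition~\ref{pr:Filtered}.

\subsection{Locally filtered bundles}
\begin{definition}
A \emph{locally filtered bundle} $\bF$ consists of nonpositive vector bundles $E_1,E_2,\ldots$, almost all zero; a free $R$-module $W$ with an exhaustive filtration $0=W_0\subset W_1\subset\ldots$ and isomorphisms $W_i/W_{i-1}\simeq E_i|_\divisor$; and a parabolic structure $P$ on $W$.

An \emph{$\epsilon$-connection on $\bF$} consists of $\epsilon$-connections $\nabla_i$ on $E_i$ and an element $A\in\End(W)\otimes\omega$ that preserves $W_\bullet$, induces $\nabla_i|_\divisor$ on $W_i/W_{i-1}$, and is compatible with $P$.
\end{definition}

Let $\gamma_i$ be the fractional class of $W_i/W_{i-1}$, and put $\alpha_i:=(\gamma_i,\deg E_i)$ and $r_i:=\rk E_i$. In generating series, $\bF$ is counted with the monomial $\prod u_i^{\alpha_i}$. We call $(\gamma,d):=\sum\alpha_i$ the \emph{total class} of this monomial.

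For a word $\ual$, let $\cC_\ual$ be the stack of locally filtered bundles of type $\ual$ with an $\epsilon$-connection. It is of finite type, because nonpositive bundles of given rank and degree form a bounded family. For a one-letter word it is $\Conn^{\le0}_{\gamma,d}$.

Locally filtered bundles form an additive category with finite-dimensional $\Hom$ spaces, in which idempotents split. An endomorphism $\Psi$ consists of $\Psi_i\in\End(E_i)$ and of $\Psi_W\in\fp$ preserving $W_\bullet$ and inducing the $\Psi_i|_\divisor$.

\subsection{Existence of $\epsilon$-connections}
Let $b(E)$ be the Atiyah class of $E$. It pairs to $-\deg E$ with the identity and to zero with nilpotent endomorphisms~\cite[Prop.~18]{At}. A polar part $A$ comes from an $\epsilon$-connection on $E$ if and only if
\begin{equation}\label{eq:Atiyah}
\langle A,\Psi|_\divisor\rangle=\epsilon\langle b(E),\Psi\rangle\quad\text{for all }\Psi\in\End(E),
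\end{equation}
see~\cite[Prop.~3.2.1]{FSS3}. Endomorphisms vanishing on $\divisor$ are nilpotent, so every $E$ has an $\epsilon$-connection. Define a linear form on $\End\bF$ by
\[
\phi(\Psi):=\phi_\zeta(\Psi_W)-\epsilon\sum_i\langle b(E_i),\Psi_i\rangle.
\]
Then $\phi(\Id)=\epsilon d+\gamma\star\zeta$. The next lemma extends the criteria of~\cite[Thm.~7.1]{CB} and~\cite[Thm.~3.3.2]{FSS3} to our objects.

\begin{lemma}\label{lm:Exist}
There is an $\epsilon$-connection on $\bF$ if and only if $\phi=0$. In that case the $\epsilon$-connections form an affine space of dimension $\dim\End\bF+\beta(\gamma)-e\sum_{i<j}r_ir_j$.
\end{lemma}
\begin{proof}
If we omit the compatibility with $P$, the collections $(\nabla_\bullet,A)$ form an affine space of dimension
\[
\sum_ih^0(\END E_i\otimes\Omega_X(\divisor))+\deg\divisor\sum_{i<j}r_ir_j.
\]
We need the zero fiber of the affine map $(\nabla_\bullet,A)\mapsto\phi_\zeta-\langle A,\cdot\rangle$ to $\fp^\vee$. By Serre duality, an element of $\fp$ annihilates the image of the linear part if and only if it preserves $W_\bullet$ and its graded pieces extend to endomorphisms of the $E_i$. So this annihilator is the image of $\End\bF\to\fp$. On it the affine map takes the constant value $\phi$, by~\eqref{eq:Atiyah}. This proves the first claim.

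The kernel of $\End\bF\to\fp$ has dimension $\sum_ih^1(\END E_i\otimes\Omega_X(\divisor))$. By Riemann--Roch, a non-empty zero fiber has dimension
\[
\dim\End\bF+(g-1+\deg\divisor)\sum_ir_i^2+\deg\divisor\sum_{i<j}r_ir_j-\dim\fp.
\]
It remains to substitute $\dim\fp=r^2\deg\divisor-\sum_xf_x(\gamma)$.
\end{proof}

\subsection{The generating series}
\begin{proposition}\label{pr:Filtered}
We have
\[
1+\sum_\ual\bL^{-\beta(\gamma)+e\sum_{i<j}r_ir_j}[\cC_\ual]M_\ual=\Exp\bigl(\bL(\Log\bOm)_{\epsilon d+\gamma\star\zeta=0}\bigr),
\]
where the subscript selects the monomials whose total class satisfies the condition.
\end{proposition}
\begin{proof}
\emph{Step 1.} Call $\bF$ \emph{admissible} if $\phi$ vanishes on the radical of $\End\bF$. In characteristic zero this is insensitive to field extensions. For a direct sum, $\phi(\Psi)$ is the sum of the values of $\phi$ on the diagonal blocks of $\Psi$. So a direct sum is admissible if and only if its summands are.

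Over an algebraically closed field, write an admissible object as $\bigoplus\bF_s^{\oplus m_s}$ with pairwise non-isomorphic indecomposable $\bF_s$. Then $\phi(\Psi)=\sum_s\phi(\Id_{\bF_s})\tr\bar\Psi_s$, where $(\bar\Psi_s)$ is the image of $\Psi$ in the product of matrix algebras $\End\bF/\mathrm{rad}$. Hence $\phi$ vanishes on all nilpotent endomorphisms of an admissible object. Moreover, $\phi=0$ if and only if $\bF$ is admissible and $\phi(\Id)=0$ for all its indecomposable summands.

\emph{Step 2.} We claim that $\bOm$ is the generating series of pairs $(\bF,\Psi)$ with $\bF$ admissible and $\Psi$ nilpotent. If $\bF$ is not admissible, its nilpotent endomorphisms form a union of cosets of the radical, and $\phi$ is non-constant on each coset. So the series in question is that of \emph{all} nilpotent pairs, twisted by $\phi$. On such pairs, $\phi(\Psi)=\phi_\zeta(\Psi_W)$.

Project the stack of nilpotent pairs to the stack of collections $(E_i,\Psi_i)$. Its fibers are those of $T:=\prod_xT^x_\uga\to\fg$, divided by the unipotent group $1+\fu$, where $\fu$ consists of the endomorphisms taking each $W_i$ to $W_{i-1}$. Note that $\prod_x\fn^x_{\umu,v_x}=\mathfrak m_v\times\fu$. Apply Theorem~\ref{th:Factor} to the subvarieties $\phi_\zeta^{-1}(0)$ and $\phi_\zeta^{-1}(1)$ of $T$, and subtract. Lemma~\ref{lm:Twist} and Proposition~\ref{pr:Fourier} now give the claim.

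\emph{Step 3.} For $s\in\kk$, let $\bOm^{(s)}$ be the series of those pairs from Step~2 for which every geometric indecomposable summand of $\bF$ has $\phi(\Id)=s\cdot\rk$. We claim that $\bOm=\prod_s\bOm^{(s)}$.

Every admissible $\bF$ has a decomposition $\bigoplus\bF^{(s)}$ into such objects. Indeed, the corresponding central idempotents of $\End\bF/\mathrm{rad}$ are Galois invariant, and idempotents lift. The space $H:=\bigoplus_{s\ne s'}\Hom(\bF^{(s)},\bF^{(s')})$ lies in the radical. So the variety of such decompositions is $\Aut\bF/\prod\Aut\bF^{(s)}\simeq H$. Likewise, the nilpotent cone of $\End\bF$ is the product of $H$ and the nilpotent cones of the $\End\bF^{(s)}$. Thus both sides of the claimed identity have the same fiber class over $\bF$.

All monomials of $\bOm^{(s)}$ satisfy $\epsilon d+\gamma\star\zeta=s\rk\gamma$. Therefore $\Log\bOm^{(0)}=(\Log\bOm)_{\epsilon d+\gamma\star\zeta=0}$.

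\emph{Step 4.} By Lemma~\ref{lm:Exist}, the left hand side of the proposition is the series of pairs $(\bF,\Psi)$ with $\phi=0$ and $\Psi$ arbitrary. By the Jordan decomposition and Step~1, such a pair is the same as a finite subset of $\A^1$ whose points are labeled by non-zero pairs counted by $\bOm^{(0)}$. This holds over algebraically closed fields, and hence over all fields by descent. If a graded stack of labels has generating series $F-1$, then the stack of labeled finite subsets of $\A^1$ has generating series $\Exp(\bL\Log F)$. This is~\cite[Lemma~5]{BM} in its multivariable form; see~\cite[Lemma~3.8.2]{FSS1} for general $\kk$. Taking $F=\bOm^{(0)}$ completes the proof.
\end{proof}

\section{Semistability of parabolic \texorpdfstring{$\epsilon$}{epsilon}-connections}\label{sect:Stab}
In this section we relate semistable objects to locally filtered ones. We fix $r>0$ and a real number $\tau\le\tau_r$, and all ranks are at most $r$.

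\subsection{Non-free flags}
A \emph{weak parabolic connection} is a vector bundle $E$ with an $\epsilon$-connection and with finite decreasing filtrations $P_{x,\bullet}$ of the modules $E|_{n_xx}$ by arbitrary submodules. Morphisms are horizontal and preserve the filtrations. Invariant subbundles and quotient bundles carry the induced filtrations.

Let $\cS$ consist of the objects with $E$ nonpositive. Let $\cS^+\subset\cS$ consist of those all of whose non-zero quotients have slope $>\tau$. Let $\cS^-$ consist of all objects whose non-zero invariant subbundles have slope $\le\tau$. These conditions are tested over an algebraic closure. They are constructible, because the subbundles that could violate them form bounded families.

\begin{lemma}\label{lm:Torsion}
(i) Every morphism from an object of $\cS^+$ to an object of $\cS^-$ is zero.

(ii) We have $\cS^-\subset\cS$.

(iii) An object $E$ lies in $\cS$ if and only if it has an invariant subbundle $E'\in\cS^+$ with $E/E'\in\cS^-$. This subbundle is unique.
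\end{lemma}
\begin{proof}
(i) As in~\cite[Lemma~6.2.2]{FSS3}, write
\[
\rk E\cdot\slope(E)=\deg E+\sum_x\Bigl(\sigma_{x,1}\rk E+\frac1{n_x}\sum_{j>0}(\sigma_{x,j+1}-\sigma_{x,j})\dim P_{x,j}\Bigr).
\]
Consider a generic isomorphism whose cokernel has length $\ell_x$ at $x$. From its source to its target, the degree rises by at least $\sum\ell_x$, and each $\dim P_{x,j}$ drops by at most $\ell_x$. So the slope does not decrease. Apply this to the map from the coimage of a non-zero morphism to the saturation of its image.

(ii) Let $F\ne0$ be the first term of the Harder--Narasimhan filtration of the vector bundle $E$ after which the ordinary slope drops by more than $\max(e,0)$. Take $F=E$ if there is no such term. Then $\Hom(F,(E/F)\otimes\Omega_X(\divisor))=0$, so $F$ is invariant. The largest ordinary slope of $E$ is at most
\[
\frac{\deg F}{\rk F}+(r-1)\max(e,0)\le\tau-\sum_x\sigma_{x,1}+(r-1)\max(e,0)\le0.
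\]

(iii) Nonpositive bundles are closed under subbundles and extensions. So the `if' part follows from~(ii). For the converse, take an invariant $E'$ that maximizes $\rk E'\cdot(\slope(E')-\tau)$ and has the least possible rank; here $E'=0$ is allowed. Uniqueness follows from~(i), and it shows that $E'$ is defined over the base field.
\end{proof}

The formula in the proof of~(i) also shows that slopes of subsheaves are upper semicontinuous in families. Since Quot schemes are proper, semistability is an open condition.

\subsection{The vanishing lemma}
For $\alpha\in\Lambda$, let $\cS_\alpha$ and $\cS^\pm_\alpha$ be the objects of class $\alpha$. Each piece $(E_i,\nabla_i)$ of a locally filtered $\epsilon$-connection is a weak parabolic connection. For constructible sets $\mathcal X_i\subset\cS_{\alpha_i}$, put
\[
\langle\mathcal X_1,\ldots,\mathcal X_k\rangle:=\bL^{-\beta(\gamma)+e\sum_{i<j}r_ir_j}\bigl[\{\text{points of $\cC_\ual$ whose $i$-th piece is in $\mathcal X_i$ for all $i$}\}\bigr].
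\]
This is zero if the total class is not integral.

\begin{lemma}\label{lm:Key}
With all other entries fixed, we have
\[
\langle\ldots,\cS_\alpha,\ldots\rangle=\sum_{\alpha'+\alpha''=\alpha}\langle\ldots,\cS^+_{\alpha'},\cS^-_{\alpha''},\ldots\rangle.
\]
Here $\alpha',\alpha''\in\Lambda\cup\{0\}$, and an entry of class zero is omitted.
\end{lemma}
\begin{proof}
Let the entry in question be the $i$-th. By Lemma~\ref{lm:Torsion}(iii), on the left we may add to the data an invariant subbundle $E'\subset E_i$ with $E'\in\cS^+$ and $E'':=E_i/E'\in\cS^-$. Fix their classes, which we may assume to be non-zero, and let $r'$, $r''$ be their ranks. The subbundle $E'$ refines the filtration $W_\bullet$.

Both stacks now map to the stack that classifies the data on the right \emph{with $A$ forgotten}. Fix a point of it. The right fiber is the affine space of possible $A$. If it is empty, then so is the left fiber. Otherwise it is $A_0+\fa$, where $\fa:=(\fq+\fp)^\perp$ and $\fq\subset\End(W)$ is the stabilizer of the refined filtration. We must show that the left fiber has class $\bL^{er'r''+\dim\fa}$.

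Put $\cH:=\HOM(E'',E')$, and let $\bar\fa\subset\cH|_\divisor\otimes\omega$ be the image of $\fa$. It is an $R$-submodule. Consider the stack of extensions $(E_i,\nabla_i)$ of $(E'',\nabla'')$ by $(E',\nabla')$, equipped with an isomorphism of extensions $E_i|_\divisor\simeq W_i/W_{i-1}$, whose polar part differs from the one induced by $A_0$ by an element of $\bar\fa$. The left fiber is an affine bundle of rank $\dim\fa-\dim\bar\fa$ over this stack.

Fix a splitting of the extension $W_i/W_{i-1}$, and split $E_i$ locally in agreement with it. This presents the stack of extensions as in Lemma~\ref{lm:Torsor}, for the complex
\[
\cK^0:=\cH(-\divisor)\xrightarrow{\ \nabla\ }\cK^1:=\{s\in\cH\otimes\Omega_X(\divisor)\colon s|_\divisor\in\bar\fa\}.
\]
We have $\chi(\cK^1)-\chi(\cK^0)=er'r''+\dim\bar\fa$. So it remains to prove that $H^2(X,\cK)=0$.

By Serre duality, the dual of this space consists of the horizontal maps $\eta\colon E'\to E''$ with $\eta|_\divisor\perp\bar\fa$. Given such an $\eta$, choose $\tilde\eta\in\End(W)$ that preserves the original filtration $W_\bullet$ and whose block from $E'|_\divisor$ to $E''|_\divisor$ is $\eta|_\divisor$. Then $\tilde\eta\perp\fa$, that is, $\tilde\eta\in\fq+\fp$. Subtracting an element of $\fq$ does not affect the two properties of $\tilde\eta$, so we may assume that $\tilde\eta\in\fp$. Then $\eta$ preserves the induced flags. Thus $\eta$ is a morphism of weak parabolic connections, and it vanishes by Lemma~\ref{lm:Torsion}(i).
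\end{proof}

\section{Proofs of main theorems}\label{sect:Proofs}
We now invert the relation of Lemma~\ref{lm:Key} and deduce Theorems~\ref{th:Main} and~\ref{th:Conn}.

\subsection{Inversion}\label{sect:Inversion}
The inversion formula below is of the same kind as Reineke's~\cite{Re}. The proof of Lemma~\ref{lm:Theta} uses the Birkhoff factorization of characters, as in~\cite{CK}.

For a word $\ual$, put $\theta(\ual):=(-1)^{k-1}$ if $\slope(\alpha_1+\ldots+\alpha_i)$ is $>\tau$ for $i<k$ and $\le\tau$ for $i=k$. Put $\theta(\ual):=0$ otherwise.

In a complete $(\Lambda\cup\{0\})$-graded associative ring, every $S=1+\sum_{\alpha\in\Lambda}S_\alpha$ factors uniquely as $S^+S^-$, where $S^+-1$ has only terms of slope $>\tau$ and $S^--1$ has only terms of slope $\le\tau$. We have
\begin{equation}\label{eq:Birkhoff}
S^-=1+\sum_\ual\theta(\ual)S_{\alpha_1}\cdots S_{\alpha_k}.
\end{equation}
Indeed, the two kinds of series form groups with trivial intersection, which gives uniqueness. For existence, let $(S^+)^{-1}$ be $1+\sum(-1)^kS_{\alpha_1}\cdots S_{\alpha_k}$, summed over the words all of whose partial sums have slope $>\tau$. Multiplying by $S$ gives~\eqref{eq:Birkhoff}.

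The series in $1$ and the $M_\ual$ form a ring. Its structure constants are dual to those of the comultiplication $\Delta S=S\otimes S$ on the free ring generated by symbols $S_\alpha$. If $\mathsf Z_a(s)=\sum a_js^j$, then
\begin{equation}\label{eq:ExpM}
\Exp(aM)=\sum_\lambda a_{\lambda_1}a_{\lambda_2}\cdots m_\lambda[M]
\end{equation}
for every integer combination $M$ of monomials. Here $\lambda$ runs over partitions, and $m_\lambda[M]$ is the plethystic value of the monomial symmetric function. It has integer coefficients, and it is a universal polynomial over $\Q$ in the Adams operations $\psi_sM$, where $\psi_s$ raises each monomial to the $s$-th power. Since $\psi_sM_\ual=M_{s\ual}$, both $\Exp$ and $\Log$ preserve our ring.

\begin{lemma}\label{lm:Theta}
The $\cMot(\kk)$-linear map $\Theta$ with $\Theta(1)=1$ and $\Theta(M_\ual)=\theta(\ual)u^{\alpha_1+\ldots+\alpha_k}$ commutes with $\Exp$.
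\end{lemma}
\begin{proof}
We have $\Delta S^+\cdot\Delta S^-=(S^+\otimes S^+)(S^-\otimes S^-)$. By uniqueness of the factorization, $\Delta S^-=S^-\otimes S^-$. By~\eqref{eq:Birkhoff}, this says that $\Theta$ is a ring homomorphism. Since $\theta(s\ual)=\theta(\ual)$, it commutes with $\psi_s$ on series with integer coefficients. Now apply~\eqref{eq:ExpM}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:Main}}
Let $r:=\rk\gamma'$ and $\tau:=\slope(\gamma',d')$. Assume first that $\tau\le\tau_r$.

View the bracket of Section~\ref{sect:Stab} as a linear form on the free ring generated by symbols $S^+_\alpha$ with $\slope(\alpha)>\tau$ and $S^-_\alpha$ with $\slope(\alpha)\le\tau$, in ranks $\le r$. Put $S:=S^+S^-$. Applying Lemma~\ref{lm:Key} to each entry, we see that the form takes $S_{\alpha_1}\cdots S_{\alpha_k}$ to $\langle\cS_{\alpha_1},\ldots,\cS_{\alpha_k}\rangle$. The latter is the coefficient of $M_\ual$ in Proposition~\ref{pr:Filtered}. Hence~\eqref{eq:Birkhoff} and Lemma~\ref{lm:Theta} give, in ranks $\le r$,
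\[
1+\sum_\alpha\langle\cS^-_\alpha\rangle u^\alpha=\Exp\bigl(\bL(\Theta\Log\bOm)_{\epsilon d+\gamma\star\zeta=0}\bigr).
\]
All monomials here have slope $\le\tau$, so the identity persists if we keep only those of slope $\tau$. Let $\alpha=(\gamma,d)$ have slope $\tau$, with $\gamma\in\Gamma$. The coefficient of $u^\alpha$ in $\Theta\Log\bOm$ is $\HH_{\gamma,d}$. By Lemma~\ref{lm:Torsion}(ii), the stack $\Conn^{\sigma-ss}_{\gamma,d}$ lies in $\cC_{(\alpha)}$. So it is of finite type, and $\langle\cS^-_\alpha\rangle=\bL^{-\beta(\gamma)}[\Conn^{\sigma-ss}_{\gamma,d}]$. This proves~(ii) for $\tau\le\tau_r$.

By Proposition~\ref{pr:Fourier}, $\bOm$ does not depend on the residues. So, to prove~(i), we may take $\epsilon=0$ and all residues zero. The condition $\epsilon d+\gamma\star\zeta=0$ is then void. Tensoring by $\cO_X(-x)$, where $x\in D$, identifies the semistable stacks of slopes $\tau$ and $\tau-1$. Taking $\Log$ of their generating series gives the periodicity.

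For general $\tau$, tensor by $\cO_X(-Nx)$ with $N\gg0$. This preserves semistability, replaces $d$ by $d-N\rk\gamma$, and adds $N\epsilon\,dt/t$ to all $\zeta_{x,j}$. It changes neither $\epsilon d+\gamma\star\zeta$ nor, by~(i), the classes $\HH_{\gamma,d}$. This proves~(ii) in general.\qed

\subsection{Proof of Theorem~\ref{th:Conn}}
(i) Set $u_i^\alpha=0$ for $i>1$ in Proposition~\ref{pr:Filtered}, and tensor by $\cO_X(-Nx)$ as above.

(ii) Let $F$ be an invariant subbundle. By the proof of Proposition~\ref{pr:NonRes}(i), the flags induced on $F$ are free, and their class $\gamma$ is a summand of $\gamma'$. Since $\epsilon\deg F=-\gamma\star\zeta$, only finitely many degrees occur. The argument of Lemma~\ref{lm:Torsion}(ii) now shows that $\Conn_{\gamma',d'}=\Conn^{\le N}_{\gamma',d'}$ for $N\gg0$.

By Proposition~\ref{pr:NonRes}(i), on the monomials whose total class is a summand of $\gamma'$ we have
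\[
\bOm=\prod_i\Bigl(1+\sum_\alpha\Omega_{(\alpha)}u_i^\alpha\Bigr).
\]
So $B_\ual=0$ for all such words of length $k\ge2$. Thus $\HH_{\gamma,d}=B_{(\gamma,d-N\rk\gamma)}$ for $N\gg0$, and the formula follows from~(i).

(iii) We may assume that $\kk$ is algebraically closed. Let $i<j$ be a resonant pair of indices at $x$, and put $n:=n_x$. Take $E=L\oplus E''$ of rank $\rk\gamma'$ and degree $d'$, where $L$ is a line bundle and $E''$ is stable. Since $g\ge1$, this is possible with $\deg L$ arbitrarily large.

Start with diagonal polar parts whose entries are the $\zeta_{p,m}$, with the multiplicities given by $\gamma'$, and place $\zeta_{x,j}$ on $L$. Modify one $2\times2$ block at $x$ to
\[
\begin{pmatrix}\zeta_{x,j}+s\,dt/t&t^{-n}dt\\0&\zeta_{x,i}-s\,dt/t\end{pmatrix}.
\]
By resonance, $(1,-st^{n-1})$ is an eigenvector with eigenvalue $\zeta_{x,j}$, and the eigenvalue on the quotient is $\zeta_{x,i}$. So the polar part is compatible with a parabolic structure of class $\gamma'$. Choose $s$ so that the residues on $L$ add up to $-\epsilon\deg L$. For large $\deg L$, the algebra $\End(E)$ is spanned by the two projectors and $\Hom(E'',L)$, and~\eqref{eq:Atiyah} holds for all of these. So the polar part comes from an $\epsilon$-connection, and the stack is of infinite type.

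By Lemma~\ref{lm:Exist}, a parabolic bundle that admits an $\epsilon$-connection contributes a substack of dimension $\beta(\gamma')$. Hence $\Conn^{\le N}_{\gamma',d'}-\Conn^{\le N-1}_{\gamma',d'}$ has dimension $\ge\beta(\gamma')$ for infinitely many $N$. The degree of the virtual Poincar\'e polynomial is twice the dimension, so these classes do not tend to zero.\qed

\subsection{Comparison with the non-resonant formulas}\label{sect:Compare}
Mellit's theorem, in the motivic form~\cite[Thm.~4.19]{FSS2} with the convention of~\cite[Sect.~1.9]{FSS3}, says that a level one parabolic structure multiplies $\Xi_\mu(z)$ by the modified Macdonald polynomial $\tilde H_\mu(w_\bullet;z,\bL)$. Compare this with Theorem~\ref{th:Factor} for $X=\P^1$, where $\Xi_\mu$ is invertible. We see that for $n_x=1$ the factors $V^x_{\mu,\gamma}$ are the coefficients of $\tilde H_\mu$.

Now let $\gamma$ be full and $\zeta$ be non-resonant at all points with $n_x\ge2$, and put $\delta:=\deg\divisor-|D|$. By Proposition~\ref{pr:NonRes}, for $d\ll0$ the class $\HH_{\gamma,d}$ is the coefficient at $w^\gamma z^{-d}$ in
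\[
\Log\sum_\mu w^{|\mu|}\,\Xi_\mu(z)\bigl(\bL^{n(\mu)}z^{n(\mu')}\bigr)^\delta\prod_x\tilde H_\mu(w_{x,\bullet};z,\bL).
\]
The sum is the series $\Omega^{Sch,mot}_{X,D,\delta}$ of~\cite{FSS3}, with $w$ rescaled by $(-\bL^{1/2})^{-\delta}$. In the universal $\lambda$-ring quotient, \cite[Prop.~9.1.1]{FSS3} rewrites these coefficients in terms of the HLV generating function. Theorems~\ref{th:Conn}(ii) and~\ref{th:Main} then become~\cite[Thm.~1.12.1 and~1.13.1]{FSS3}. In the latter, the two integrality conditions are to be imposed with the same integer $d$.

\subsection{An example}
Let $X=\P^1$, $\divisor=2x$, $\zeta=0$, $\sigma=0$, and let $\gamma$ be full of rank two. Here
\[
\Xi_{(1)}=\frac1{(\bL-1)(1-z)},\qquad\Xi_{(2)}=\frac{\Xi_{(1)}}{(\bL-z)(1-z^2)},\qquad\Xi_{(1,1)}=\frac{\Xi_{(1)}}{(\bL-z)(\bL^2-1)}.
\]
By Section~\ref{sect:RankTwo}, $V_{(2)}=\bL+z^2$ and $V_{(1,1)}=\bL^2+\bL$. Hence
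\[
\sum_dB_{(\gamma,d)}z^{-d}=\frac1{(\bL-1)(1-z)(1-z^2)}.
\]
These coefficients do not stabilize. A two-letter word has $B_\ual=1/(\bL-1)$ if $\gamma_1=\gamma_2=\gamma/2$, and $B_\ual=0$ otherwise. So $\HH_{\gamma,d}$ is $1/(\bL-1)$ for even $d$ and $0$ for odd $d$. Unlike the invariants of~\cite{FSS3}, it depends on the degree. For $\epsilon=0$, Theorem~\ref{th:Main} gives
\[
[\Conn^{\sigma-ss}_{\gamma,0}]=\bL^{-2}\Bigl(\frac\bL{\bL-1}+\frac{\bL^2}{(\bL-1)^2}\Bigr)=\frac{(\bL^2+\bL)+(\bL^2-1)}{[\GL_2]}.
\]
This agrees with a direct count. The bundle is trivial, and the Higgs field is $t^{-2}dt$ times a constant nilpotent matrix. The zero matrix is compatible with every flag, and a non-zero one with exactly one flag.

\section{Hodge structures of stacks of resonant \texorpdfstring{$\epsilon$}{epsilon}-connections}\label{sect:Hodge}
In this section $\kk=\C$, and we prove Theorem~\ref{th:Hodge}. Compactly supported cohomology maps $\cMot(\C)$ to the Grothendieck ring of polarizable rational Hodge structures, completed as the weight tends to $-\infty$. This map is continuous and commutes with symmetric powers. We work in the target ring, and we write $\equiv$ for equality up to terms of negative weight.

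\subsection{A family of curves of genus four}
Let $\Sigma\subset\P^5$ be given by $\sum\lambda_j=\sum\lambda_j^2=\sum\lambda_j^3=0$. The coordinates of a point of $\Sigma$ take at least three distinct values, so $\Sigma$ is smooth by the Vandermonde determinant. It is a K3 surface of degree six in $\P^4$, and its smooth hyperplane sections $C_c$ have genus four.

Call a set of simple Hodge structures \emph{small} if there are countably many variations of Hodge structure over a one-dimensional disc such that each member of the set is a Tate twist of a summand of one of their fibers. Countable sets are small.

\begin{lemma}\label{lm:Small}
Given a small set, for almost all $c$ the Hodge structure $H^1(C_c,\Q)$ is simple and does not belong to this set.
\end{lemma}
\begin{proof}
The Jacobian of a very general hyperplane section of a smooth surface with $H^1=0$ is simple~\cite{CG}. This gives the first claim.

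Next we show that the period map of the family $C_c$ has generic rank at least two. Nodal sections of $\Sigma$ are stable curves, since their dualizing sheaf is $\cO(1)$. If the rank were at most one, then by the Torelli theorem the smooth and nodal sections would map into an irreducible curve in $\overline M_4$ meeting the boundary in a finite set. The dual variety of $\Sigma$ is irreducible, so all singular nodal sections would be isomorphic. A general singular section has one node. But in the coordinates $\lambda_1$ and $\xi_j:=\lambda_3+\lambda_j$, where $j=4,5,6$, the section $\lambda_1+\lambda_2=0$ is
\[
2\lambda_1^2+\xi_4^2+\xi_5^2+\xi_6^2=\xi_4\xi_5\xi_6=0.
\]
It is a union of three conics with six nodes, a contradiction.

Trivialize $H:=H^1(C_c,\Q)$ over a small ball. Suppose that a Tate twist of $H^1(C_c)$ embeds, by a $\Q$-linear map $\iota$, into the fiber at $p$ of one of the given variations. Then the period point of $c$ is $\iota^{-1}(F^s_p)$ for some $s$. There are countably many choices of the variation, of $\iota$, and of $s$. So these period points lie in a countable union of holomorphic images of discs in the Grassmannian of $H\otimes\C$. The preimage of such a union under a map of generic rank at least two has measure zero.
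\end{proof}

\subsection{Proof of Theorem~\ref{th:Hodge}}
Since $d$ is prime to $6$, Theorem~\ref{th:Main} gives $[\Conn^{\sigma-ss}_{\gamma,d}]=\bL^{\beta(\gamma)+1}\HH_{\gamma,d}$. To study $\HH_{\gamma,d}$, we may take all residues to be zero and $d\ll0$.

\emph{Step 1: the surface $\Sigma$ appears.} We express the local factors by Proposition~\ref{pr:Fourier}. Let $(P,\Psi)$ be a pair at $x$, for $\gamma$ or for a summand of $\gamma$. Write $\gr_j\Psi=\lambda_jt+O(t^2)$, with $\lambda_j:=0$ if the index $j$ does not occur. Then $\phi_\zeta(\Psi)=c\cdot\lambda$. The matrix $\Psi$ is strictly upper triangular, so $\tr\Psi^s=0$ in $\C[t]/t^4$. Taking $s=1,2,3$, we see that $\lambda$ lies in the affine cone over $\Sigma$. If the rank is at most three, this forces $\lambda=0$.

As $\gamma$ is full, no symmetric powers enter the relevant coefficients of $\Log\bOm$. So $B_\ual-\Omega_\ual$ is an integer combination of products of at least two coefficients of $\bOm$ whose total classes add up to $(\gamma,d)$. By Lemma~\ref{lm:Twist}, $\HH_{\gamma,d}$ is therefore a finite linear combination of classes $[Z]_{c\cdot\lambda}$. Here each $Z$ is a variety with a $\mathbb G_m$-equivariant map $\lambda$ to the cone over $\Sigma$, and neither the varieties nor the coefficients depend on $c$.

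Let $\HH^\circ$ be obtained by restricting each $Z$ to the locus where all $\lambda_j\ne0$. The products do not contribute to $\HH^\circ$, because one of their factors has rank at most three.

Moreover, only sequences $\umu$ of one-row partitions contribute. Indeed, if all $\lambda_j\ne0$, then the cokernel of $\Psi$ has length at most $6$, because $\Psi$ is triangular with respect to $P$. If some $\mu^i$ has at least two rows, then a superdiagonal entry of $\Psi\in\fn^x_\umu$ vanishes. Then $\Psi$ lifts to a matrix of rank at most four over $\C[[t]]$, and its cokernel has length at least $8$.

\emph{Step 2: there is no cancellation in the top weight.} Sequences of one-row partitions correspond to subsets $I\subset\{1,\ldots,5\}$, which mark where the rows end. For all of them, $\fn^p_\umu$ is the space of all strictly upper triangular matrices. Since $\sigma=0$, the sum~\eqref{eq:HH} puts no condition on the flags.

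For $p\in D$ and $v_p\in\{0,\ldots,n_p\}^5$, let $Z^p_{v_p}$ be the variety of pairs $(P,\Psi)$, where $P$ is a full flag and $\Psi\in\fp$ is strictly upper triangular with superdiagonal valuations $v_p$. For $p=x$ we also require all $\lambda_j\ne0$. In Proposition~\ref{pr:Fourier} this variety has the weight
\[
\bL^{-15n_p}\prod_{j\notin I}\frac{\pi_{v_{p,j}}(y_j)}{\pi_{v_{p,j}}(\bL^{-1})},
\]
where $y_j$ belongs to the $j$-th box. Each fraction is $\equiv(\bL y_j)^{v_{p,j}}$. Also, by~\eqref{eq:XiRow}, we have $\bL^{(1-g)r}\Xi_{(r)}(z)\equiv\prod_{j=1}^r(1-z^j)^{-1}$. Extracting the coefficients, we find
\[
\HH^\circ=\bL^{6(g-1)-90}\sum_vG_v\,[Z^x_{v_x}]_{c\cdot\lambda}\,[Z^{x'}_{v_{x'}}]\,[Z^{x''}_{v_{x''}}],
\]
where $G_v$ is independent of $c$ and
\begin{equation}\label{eq:Gv}
G_v\equiv\sum_b\prod_{j=1}^5\bigl(\mathbf1_{b_j-b_{j+1}\ge|v_j|}-\mathbf1_{s_j>0}\bigr).
\end{equation}
Here $b$ runs over the vectors in $\Z_{\le0}^6$ with sum $d$, while $|v_j|:=\sum_pv_{p,j}$ and $s_j:=b_1+\ldots+b_j-jd/6$. When the product is expanded, $I$ is the set of factors from which the second term is taken.

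By coprimality, $s_j\ne0$ for $1\le j\le5$. If some $s_j$ is negative, take the first $j$ at which $s_j$ is minimal. Then $b_j<b_{j+1}$, so the $j$-th factor in~\eqref{eq:Gv} vanishes. If all $s_j$ are positive, each factor is $0$ or $-1$. Hence $G_v$ is congruent to a nonpositive integer. This integer is negative if all $|v_j|\ge2$, as the vector with $b_j=\lceil jd/6\rceil-\lceil(j-1)d/6\rceil$ shows.

Over a Schubert cell of dimension $m$, the strictly upper triangular matrices in $\fp$ form a vector bundle of rank $15-m$. So $\dim Z^{x'}_v\le15$. Equality holds for $v=(1,\ldots,1)$, where $\Psi=0$ is allowed. The same is true at $x''$. We conclude that
\[
\HH^\circ=-\bL^{6(g-1)-60}\sum_{v\in\{0,\ldots,4\}^5}g_v[Z^x_v]_{c\cdot\lambda},
\]
where each $g_v$ is independent of $c$ and is congruent to a positive integer.

Every point $\lambda$ of the cone over $\Sigma$ with all $\lambda_j\ne0$ is attained on $Z^x_0$. Indeed, $\prod_j(Y-\lambda_jt)=Y^6$ in $R_x[Y]$. Let $\Psi$ be multiplication by $Y$ on $R_x[Y]/(Y^6)$, and let $P_j$ be the ideal generated by $\prod_{i\le j}(Y-\lambda_it)$.

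\emph{Step 3: restriction to $C_c$.} Choose a dense open subset $\Sigma^\circ\subset\Sigma$ on which all $\lambda_j\ne0$ and over which all $Z^x_v$ are flat. Its complement $\Sigma'$ has dimension at most one. For general $c$, the curve $C_c$ is smooth and meets $\Sigma'$ in a finite set. Let $Z_{v,c}\subset Z^x_v$ be the preimage of $C_c\cap\Sigma^\circ$. The second formula of Lemma~\ref{lm:Twist} gives
\begin{equation}\label{eq:Final}
(\bL-1)\HH_{\gamma,d}=-\bL^{6(g-1)-59}\sum_vg_v[Z_{v,c}]+K+\sum_{p\in C_c\cap\Sigma'}\Phi(p).
\end{equation}
Here $K$ is independent of $c$, and $\Phi(p)$ is a fixed linear combination of the classes of the fibers over $p$ of the varieties $Z$ from Step~1. Away from finitely many points of $\Sigma'$, the weight graded pieces of the cohomology of these fibers form variations of Hodge structure. So the Tate twists of the simple constituents of $K$, of the $g_v$, and of all $\Phi(p)$ with $p\in\Sigma'$ form a small set. Choose $c$ as in Lemma~\ref{lm:Small} for this set.

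The varieties $Z_{v,c}$ are not all empty; let $m$ be their largest dimension. The weight $2m$ part of $[Z_{v,c}]$ is a multiple of $\Q(-m)$. Its weight $2m-1$ part is $-\sum H^1(\tilde Z)(1-m)$, where $\tilde Z$ runs over smooth projective models of the $m$-dimensional components. By flatness, every component dominates $C_c$, so each $H^1(\tilde Z)$ contains $H^1(C_c)$. The top terms of the $g_v$ are positive, and no twist of $H^1(C_c)$ occurs in any $g_v$. Hence $H^1(C_c)(1-m)$ has negative multiplicity in $\sum_vg_v[Z_{v,c}]$. No twist of it occurs in the other terms of~\eqref{eq:Final}. So some twist occurs in $(\bL-1)\HH_{\gamma,d}$, and therefore in $\HH_{\gamma,d}$. This proves~(i).

Every simple constituent of an element of the subring in~(ii) is a Tate twist of a summand of a tensor power of $H^1(X)$. These form a countable set. So~(ii) follows from~(i) and Lemma~\ref{lm:Small}.\qed

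\end{document}
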